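\documentclass[10pt,a4paper]{amsart}
\usepackage{a4,amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Kinetic Mean Field Games with measure data]{First order kinetic Mean Field Games with local couplings and measures as initial data}
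\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study first order mean field games in which the agents control their acceleration and the costs are local functions of the density. Weak solutions are known to exist and to be unique when the initial density is bounded and continuous. We prove this for every integrable density and all growth exponents, and we find the thresholds that govern singular data. Suppose that the Hamiltonian grows like $|p|^r$ and the running cost like $m^{q-1}$. Then the system is solvable for every initial probability measure if and only if $d(q-1)<r'$. For an individual measure, solvability is decided, up to the borderline case, by whether its position marginal has Hausdorff dimension above or below $d-r'/(q-1)$. The solution is unique for every initial measure if $d(q-1)<r/(r+2)$. For $r=2$ and $d\ge2$, an example with time dependent data shows that uniqueness can fail throughout the remaining range of existence. The solutions generally have infinite energy. We control them by a capacitary inequality for subpopulations of agents, iterated over dyadic time scales.
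\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean field games (MFG) were introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC} to describe Nash equilibria among a very large number of small agents. When there is no noise and the costs depend on the pointwise value of the density, the basic existence theory rests on convex duality, and hence on the finiteness of an energy. In this paper we ask from which initial distributions such a game can be started when the agents control their acceleration. The system is
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
-\partial_tu-v\cdot D_xu+H(t,x,v,D_vu)=f(t,x,v,m),&\text{in }(0,T)\times Z,\\
\partial_tm+v\cdot D_xm-\diver_v\big(mD_pH(t,x,v,D_vu)\big)=0,&\text{in }(0,T)\times Z,\\
m|_{t=0}=m_0,\qquad u(T,x,v)=g(x,v,m_T),&\text{in }Z.
\end{array}\right.
\end{equation}
Here $Z=\M\times\R^d$, with $\M=\T^d$ or $\M=\R^d$, and $m_0$ is a probability measure. The functions $H$, $f$ and $g$ grow like $|p|^r$, $m^{q-1}$ and $m^{s-1}$. A prime denotes the conjugate exponent.

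A scaling argument suggests what to expect. Suppose that a population starts from one point and has velocities of size $t^\alpha$ at time $t$. Its positions have size $t^{1+\alpha}$ and its density has size $t^{-d(1+2\alpha)}$. The cost of acceleration, $t^{(\alpha-1)r'}$, balances the cost of congestion when
\[
\alpha=\frac{r'-d(q-1)}{r'+2d(q-1)}.
\]
The total cost is finite when $\alpha>1/r$, that is, when $d(q-1)<r/(r+2)$. The velocities return to their initial value as $t\to0$ only when $\alpha>0$, that is, when $d(q-1)<r'$. We show that the first threshold governs uniqueness and the second governs existence.

\medskip\noindent{\bf Review of the literature.}

\medskip
The variational theory of first order MFG with local couplings goes back to \cite{Car,CG,CGPT}. Planning problems on the whole space with data in $L^q$ are treated in \cite{OPS}. Recently, Gomes and \"U\c{c}er \cite{GU} have removed the variational structure, for systems without kinetic drift on the torus and continuous initial densities.

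Games with control on the acceleration and regularising couplings were studied in \cite{AMMT,CanMen}. Local couplings in the presence of noise were studied in \cite{Mim,AGM}. The work closest to ours is that of Griffin-Pickering and M\'esz\'aros \cite{GPM}. Their Theorem 2.4 gives existence and uniqueness of weak solutions to \eqref{eq:main} for time independent data when $m_0$ is a bounded continuous density, $s\le q$, and $H(\cdot,0)_+$ vanishes at infinity. In \cite{GPM2} the same authors prove H\"older estimates for the associated class of Hamilton--Jacobi equations.

Singular initial data have been considered for the classical system, in which agents control their velocity. Cardaliaguet, Munoz and Porretta found self-similar solutions in dimension one \cite{CMP1}, and they solved the one dimensional planning problem started from a Dirac mass \cite{CMP2}. In the classical system the scaling exponent is always positive, so the analogue of our existence threshold does not arise. We know of no earlier result for \eqref{eq:main} with unbounded or singular $m_0$.

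\medskip\noindent{\bf Description of the results.}

\medskip
Theorem \ref{thm:ex} identifies $d-r'/(q-1)$ as the critical Hausdorff dimension of the position marginal of $m_0$ for the existence of a solution. This resembles the theory of semilinear heat equations with measure data \cite{BF,BP}. Theorem \ref{thm:un} gives uniqueness under a similar condition in phase space. Both conditions hold for every $m_0\in L^1$. The restrictions on $s$ and $H(\cdot,0)$ in \cite{GPM} are also removed. Theorem \ref{thm:nonun} shows that uniqueness can fail when the second condition fails.

The main tool is Lemma \ref{lem:cap}. It bounds the probability that an agent in a given subpopulation has a large cost, in terms of the energy that this subpopulation would need if it were alone. We apply it to competitors that spread out along logarithmic spirals, and we gain a power of $t$ at each dyadic time scale.

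Several ideas are borrowed. The duality in Section \ref{sec:dual} follows \cite{Car,CG,GPM}. Optimality along individual trajectories appears in \cite{AF,CMS}. Logarithmic oscillations were used to build kinetic trajectories in \cite{DMNZ}. Testing with a bounded function of the difference of two solutions comes from the theory of entropy solutions \cite{B6,BGO}. The counterexample exploits a lack of strict convexity, as does the example of non-unique Green functions in \cite{BBEZ}.

Section \ref{sec:results} states the results. Sections \ref{sec:dual} and \ref{sec:HJ} concern the variational problems and the Hamilton--Jacobi inequality. Section \ref{sec:apriori} contains the a priori estimates, and Section \ref{sec:comp} a compactness result. The three theorems are proved in Sections \ref{sec:ex}, \ref{sec:un} and \ref{sec:example}.

\section{Standing Assumptions and Main Results}\label{sec:results}

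We write $z=(x,v)$, $Z_\tau=(\tau,T)\times Z$ and $\theta=q-1$. The free flow $S_t(x,v)=(x+tv,v)$ preserves Lebesgue measure. We often omit the arguments $(t,z)$.

\begin{assumption}\label{ass}
There are $r,q,s>1$, $c\ge1$ and $C_F,C_G\in L^1(Z)$ such that the following hold.
\begin{enumerate}
\item[(H1)] $H$ is continuous on $(0,T]\times Z\times\R^d$, convex and differentiable in $p$, and
\[c^{-1}|p|^r-c\le H(t,z,p)\le c|p|^r+c.\]
\item[(H2)] $f=\partial_m\cF$, where $\cF(t,z,m)$ is a Borel function. As a function of $m\ge0$ it is continuous, strictly convex, differentiable for $m>0$, and zero at $m=0$. Moreover
\[c^{-1}m^q-C_F(z)\le\cF(t,z,m)\le cm^q+C_F(z).\]
\item[(H3)] $g=\partial_m\cG$, where $\cG(z,m)$ has the same properties with $s,C_G$ in place of $q,C_F$.
\end{enumerate}
\end{assumption}

At $m=0$, the functions $f$ and $g$ are defined by their limits. The Lagrangian is
\[L(t,z,a)=\sup_p\{-a\cdot p-H(t,z,p)\}.\]
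A \emph{trajectory} is an absolutely continuous curve $\gamma=(x,v):[0,T]\to Z$ with $\dot x=v$. A \emph{plan} is a finite Borel measure on $C([0,T];Z)$ concentrated on trajectories. Its \emph{marginals} are the laws of $\gamma(t)$, and its \emph{initial law} is the law of $\gamma(0)$.

\begin{definition}\label{def:sol}
Let $(m_t)_{t\in[0,T]}$ be probability measures starting from $m_0$. The pair $(u,m)$ is a \emph{weak solution} of \eqref{eq:main} if the following hold, with $a=-D_pH(D_vu)$.
\begin{enumerate}
\item[(i)] $u\in L^1_\loc((0,T]\times Z)$, $D_vu\in L^r_\loc((0,T]\times Z)$ and $m_T\in L^s(Z)$. For every $\tau>0$, $m\in L^q(Z_\tau)$ and $m|D_vu|^r\in L^1(Z_\tau)$.
\item[(ii)] $\beta=f(m)$ belongs to $L^1_\loc((0,T]\times Z)$, $\beta_T=g(m_T)$ belongs to $L^1_\loc(Z)$, and for all $0\le\phi\in C^1_c((0,T]\times Z)$,
\begin{equation}\label{eq:HJ}
\int_{Z_0}u(\partial_t\phi+v\cdot D_x\phi)+\phi H(D_vu)\le\int_{Z_0}\beta\phi+\int_Z\beta_T\phi(T).
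\end{equation}
\item[(iii)] There is a plan $\eta$ with marginals $(m_t)_{t\in[0,T]}$ that is concentrated on solutions of $\dot v=a(t,\gamma)$.
\item[(iv)] For almost every $t$,
\[\int_Zu(t)m_t=\int_{Z_t}\big(L(a)+f(m)\big)m+\int_Zg(m_T)m_T.\]
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:def}
Condition (iii) implies the continuity equation. Conversely, the continuity equation with initial datum $m_0$ implies (iii) whenever $m|a|\in L^1(Z_0)$. Indeed, in the variable $y=S_{-t}z$ it reads $\partial_t\mu+\diver(V\mu)=0$ with $V=(-ta,a)$. Cut-offs in $y$ show that mass is conserved. The superposition principle states that a solution in probability measures with $V\in L^1(\mu)$ has a narrowly continuous representative, which consists of the marginals of a measure on integral curves of $V$; see \cite[Sections 8.1--8.2]{AGS} and \cite[Theorem 3.4]{AC}. On the torus one first embeds $Z$ in a Euclidean space.

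In particular, the solutions of \cite[Definition 2.3]{GPM} are weak solutions in our sense. For them, (iv) is proved in \cite[Section 7]{GPM}. Our definition imposes no bound on $u$ or on the energy near $t=0$.
\end{remark}

\subsection{Existence}
Let $\rho_0$ be the $x$-marginal of $m_0$, and set
\[d_0:=d-\frac{r'}{q-1}.\]

\begin{theorem}\label{thm:ex}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(a)] If $\rho_0$ vanishes on all Borel sets of Hausdorff dimension at most $d_0$, then \eqref{eq:main} has a weak solution. This condition is void when $d_0<0$.
\item[(b)] If \eqref{eq:main} has a weak solution, then $\rho_0$ vanishes on all Borel sets of Hausdorff dimension less than $d_0$. If in addition $d_0\ge0$, then $\rho_0$ has no atoms.
\end{enumerate}
In particular, \eqref{eq:main} is solvable for every probability measure $m_0$ if and only if $d(q-1)<r'$.
\end{theorem}

\subsection{Uniqueness}
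For $\alpha\in[-\frac12,\frac1r]$ we define
\[
d_\alpha=d(1+2\alpha)-\frac{r'(1-\alpha)}\theta,\qquad
\kappa_\alpha=r'\Big(\frac1r-\alpha\Big),\qquad
Q^\alpha_t(z)=B_{t^{1+\alpha}}(x)\times B_{t^\alpha}(v).
\]

\begin{definition}
A finite measure $\nu$ on $Z$ is \emph{$(\alpha,\e)$-diffuse}, with constant $K$, if $\nu(Q_t^\alpha(z))\le Kt^{d_\alpha+\e}$ for all $z\in Z$ and $t\in(0,1]$. It is \emph{$\alpha$-diffuse} if it is a countable sum of measures, each of which is $(\alpha,\e)$-diffuse for some $\e>0$.
\end{definition}

Every finite measure is $\alpha$-diffuse when $d_\alpha<0$. Every integrable density is $\alpha$-diffuse, since it is a countable sum of bounded densities. Covering $Q^\alpha_t$ by $Ct^{-2d(1/r-\alpha)}$ boxes $Q_t^{1/r}$ shows that
\begin{equation}\label{eq:nested}
\text{a $(1/r,\e)$-diffuse measure is $(\alpha,\e)$-diffuse for every $\alpha\in[-\tfrac12,\tfrac1r]$.}
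\end{equation}

\begin{theorem}\label{thm:un}
Let Assumption \ref{ass} hold and let $m_0$ be $1/r$-diffuse. Then \eqref{eq:main} has a weak solution. Any two weak solutions satisfy $m_1=m_2$, and $u_1=u_2$ almost everywhere on $\{m_1>0\}$. This applies to
\begin{enumerate}
\item[(a)] every probability density $m_0\in L^1(Z)$, for all $r,q,s>1$;
\item[(b)] every probability measure $m_0$, if $d(q-1)<r/(r+2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:nonun}
Let $r=2$, $d\ge2$, $\M=\R^d$, $T=1$, $s=q$ and $\frac12\le d(q-1)<2$. There are $H,f,g$ satisfying Assumption \ref{ass} for which \eqref{eq:main} with $m_0=\delta_0$ has a continuum of weak solutions with distinct densities. If $d(q-1)>\frac12$, one may take $f=m^{q-1}$.
\end{theorem}

\begin{remark}
For $r=2$, $d\ge2$ and $s=q$, the range of $q$ in Theorem \ref{thm:un}(b) is therefore optimal under Assumption \ref{ass}. Some questions remain open. Theorem \ref{thm:ex} does not decide the case of dimension exactly $d_0$ when $d_0\geq0$, apart from atoms. We have no counterexample to uniqueness for $r\ne2$ or $d=1$. The Hamiltonian in Theorem \ref{thm:nonun} depends on time and is not strictly convex, and we do not know whether uniqueness holds in that range for $H=|p|^2/2$.
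\end{remark}

\section{Variational problems in duality}\label{sec:dual}

Unless we say otherwise, $C$ depends only on $d$, $T$ and the data in Assumption \ref{ass}, and not on $m_0$. Let $\cF^*(\beta)=\sup_{m\ge0}\{\beta m-\cF(m)\}$. This function is convex, non-negative and non-decreasing, and it tends to $0$ as $\beta\to-\infty$. Convexity gives
\[\cF(m)\le mf(m)\le\cF(2m)-\cF(m),\qquad \cF(m)+\cF^*(f(m))=mf(m).\]
Together with the growth conditions, this yields
\begin{gather}
C^{-1}|a|^{r'}-C\le L(a)\le C|a|^{r'}+C,\qquad |D_pH(p)|^{r'}\le C(1+|p|^r),\label{eq:L}\\
C^{-1}\beta_+^{q'}-C_F\le\cF^*(\beta)\le C\beta_+^{q'}+C_F,\label{eq:Fstar}\\
C^{-1}m^q-C_F\le mf(m)\le Cm^q+2C_F,\qquad f(m)_+^{q'}\le C(m^q+C_F).\label{eq:f}
\end{gather}
The same statements hold for $\cG$, with $s$ and $C_G$.

For a plan $\pi$ with marginal densities $\mu_t$ we set
\[
e_\pi(t,\gamma)=\int_t^T\Big(|\dot v|^{r'}+\mu_\sigma(\gamma(\sigma))^{\theta}\Big)\dd\sigma+\mu_T(\gamma(T))^{s-1},\qquad
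E_\pi(t)=\int e_\pi(t,\gamma)\dd\pi.
\]
We call $\pi$ \emph{admissible} if $E_\pi(t)<\infty$ for all $t>0$. The plan of a weak solution is admissible, by \eqref{eq:L}. Integrands under a time integral are evaluated along the trajectory, so that $L$ stands for $L(\sigma,\gamma(\sigma),\dot v(\sigma))$. The two functionals in duality are
\[
\cB_t(\pi)=\int\!\!\int_t^TL\dd\sigma\dd\pi+\int_{Z_t}\cF(\mu)+\int_Z\cG(\mu_T),\qquad
\cA_t(\beta,\beta_T)=\int_{Z_t}\cF^*(\beta)+\int_Z\cG^*(\beta_T).
\]

\begin{lemma}\label{lem:dual}
Let $m_0$ be a bounded probability density. There are a plan $\eta$ with initial law $m_0$ and $E_\eta(0)<\infty$, and functions $u_n\in C^1_b$, with the following property. If
\[\beta_n=-\partial_tu_n-v\cdot D_xu_n+H(D_vu_n),\qquad\beta_{T,n}=u_n(T),\]
then $\sup_n\cA_0(\beta_n,\beta_{T,n})<\infty$ and
\[\cB_0(\eta)+\cA_0(\beta_n,\beta_{T,n})\le\int u_n(0)\dd m_0+\frac1n.\]
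\end{lemma}

\begin{proof}
Put $c_1=c+1$. On $C_0([0,T]\times Z)\times C_0([0,T]\times Z;\R^d)\times C_0(Z)$ define
\[\Psi(y)=\int_{Z_0}\cF^*\big(y_1+H(y_2)-c_1\big)+\int_Z\cG^*(y_3-1).\]
The arguments of $\cF^*$ and $\cG^*$ are non-positive outside a compact set, and everywhere if $y$ is small. Hence $\Psi$ is convex, finite, and bounded above near $0$.

For $\phi\in C^1_c([0,T]\times Z)$ let
\[\Lambda\phi=(-\partial_t\phi-v\cdot D_x\phi,\;D_v\phi,\;\phi(T)),\qquad u=\phi+c_1(t-T)-1.\]
Then $\Psi(\Lambda\phi)=\cA_0(\beta,\beta_T)$, where $\beta,\beta_T$ are associated with $u$ as in the statement. If $\pi$ has initial law $m_0$ and $E_\pi(0)<\infty$, the chain rule and Fenchel's inequality give
\begin{equation}\label{eq:weakdual}
\int u(0)\dd m_0\le\int\Big(\int_0^T(L+\beta)\dd t+\beta_T(\gamma(T))\Big)\dd\pi\le\cB_0(\pi)+\cA_0(\beta,\beta_T).
\end{equation}
The free flow provides such a plan. The convex function
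\[W(y)=\inf_\phi\Big\{\Psi(\Lambda y_\phi+y)-\int\phi(0)\dd m_0\Big\},\qquad y_\phi:=\phi,\]
is therefore finite at $0$ and bounded above near $0$. It has a subgradient at $0$, which is a triple of finite Radon measures $\mathbf m=(m,-w,m_T)$. The subgradient inequality says that
\begin{equation}\label{eq:subgr}
\langle\mathbf m,\Lambda\phi\rangle=\int\phi(0)\dd m_0\ \text{ for all }\phi,\qquad\Psi^*(\mathbf m)\le-W(0).
\end{equation}

By dominated convergence, the supremum defining $\Psi^*(\mathbf m)$ may be taken over bounded Borel functions with compact support. Changing these functions on Lebesgue null sets shows that $\mathbf m$ is absolutely continuous. Maximising pointwise then shows that $m,m_T\ge0$, that $w=am$ for some $a$, and that
\[\Psi^*(\mathbf m)=\int_{Z_0}\big(\cF(m)+mL(a)+c_1m\big)+\int_Z\big(\cG(m_T)+m_T\big).\]
Thus $m|a|^{r'}$ is integrable. The first identity in \eqref{eq:subgr} is the continuity equation with endpoints $m_0$ and $m_T$. Remark \ref{rem:def} gives a plan $\eta$ with $E_\eta(0)<\infty$ and $\Psi^*(\mathbf m)=\cB_0(\eta)+c_1T+1$. Consequently
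\[\inf_\phi\Big\{\cA_0(\beta,\beta_T)-\int u(0)\dd m_0\Big\}=W(0)+c_1T+1\le-\cB_0(\eta),\]
which provides $u_n$. The first inequality in \eqref{eq:weakdual} bounds $\int u_n(0)\dd m_0$ by an affine function of $\|(\beta_n)_+\|_{q'}$ and $\|(\beta_{T,n})_+\|_{s'}$. By \eqref{eq:Fstar}, $\cA_0(\beta_n,\beta_{T,n})$ is bounded.
\end{proof}

\section{The Hamilton--Jacobi Equation}\label{sec:HJ}

We call $(u,\beta,\beta_T)$ a \emph{subsolution} if $u$, $|D_vu|^r$ and $\beta$ are locally integrable on $(0,T]\times Z$, $\beta_T\in L^1_\loc(Z)$, \eqref{eq:HJ} holds, and $\cA_t(\beta,\beta_T)<\infty$ for every $t>0$. We use the convention $u(T,\cdot)=\beta_T$. By \eqref{eq:f}, a weak solution gives the subsolution $(u,f(m),g(m_T))$.

\subsection{Subsolutions along trajectories}
Along a trajectory we put
\[\Delta=L+H(D_vu)+\dot v\cdot D_vu.\]
Then $\Delta\ge0$, with equality exactly when $\dot v=-D_pH(D_vu)$.

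\begin{lemma}\label{lem:path}
Let $(u,\beta,\beta_T)$ be a subsolution and $\pi$ an admissible plan. For $\pi$-almost every $\gamma$ there is a subset of $(0,T]$ of full measure, containing $T$, such that for all $t<t'$ in this set
\begin{equation}\label{eq:path}
u(t,\gamma(t))+\int_t^{t'}\Delta\le u(t',\gamma(t'))+\int_t^{t'}(L+\beta),
\end{equation}
and all terms are finite. For the same times and every $k\in\R$,
\begin{equation}\label{eq:trunc}
(u\wedge k)(t,\gamma(t))\le(u\wedge k)(t',\gamma(t'))+\int_t^{t'}\big(L_++\beta_+\one_{\{u<k\}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_\e$ be a standard mollifier on $Z$, and write
\[h^\e(t,z)=\int h(t,z')\rho_\e(S_{-t}(z-z'))\dd z'.\]
For a smooth trajectory $\gamma$, the function $\psi(t,z)=\rho_\e(S_{-t}(\gamma(t)-z))$ satisfies $(\partial_t+v\cdot D_x)\psi=-\dot v(t)\cdot D_v\psi$. Testing \eqref{eq:HJ} with $\zeta(t)\psi$, where $0\le\zeta\in C_c^1((0,T])$, gives
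\[
\int_0^T\Big(\zeta'u^\e+\zeta\big[\dot v\cdot(D_vu)^\e+H(D_vu)^\e-\beta^\e\big]\Big)\dd t\le\zeta(T)\beta_T^\e(\gamma(T)).
\]
The mollified functions are smooth in $z$, with local bounds that are integrable in time, and $r$-integrable in the case of $(D_vu)^\e$. By approximation, the inequality holds whenever $\dot v\in L^{r'}_\loc((0,T])$. Hence, for $t<t'$ in a set of full measure containing $T$,
\[
u^\e(t,\gamma(t))+\int_t^{t'}\big[\dot v\cdot(D_vu)^\e+H(D_vu)^\e+(\beta_-)^\e\big]\le u^\e(t',\gamma(t'))+\int_t^{t'}(\beta_+)^\e.
\]

Let $\e\to0$ along a sequence. All mollified functions converge Lebesgue almost everywhere. Since the marginals of $\pi$ have densities, they converge at almost every time, and at $T$, along $\pi$-almost every trajectory. Moreover $(\beta_+)^\e\to\beta_+$ in $L^{q'}(Z_\tau)$, while the marginals lie in $L^q(Z_\tau)$. Along a subsequence, $(\beta_+)^\e$ therefore converges in $L^1_\loc((0,T])$ on almost every trajectory. By Jensen's inequality and (H1), the bracket is bounded below by $-C(1+|\dot v|^{r'})$. Fatou's lemma gives \eqref{eq:path} and the finiteness of its terms.

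Inequality \eqref{eq:trunc} is trivial if $u(t',\gamma(t'))\ge k$. It follows directly from \eqref{eq:path} if $u<k$ at all good times in $[t,t']$. Otherwise let $\sigma$ be the supremum of the good times in $[t,t']$ at which $u\ge k$. Applying \eqref{eq:path} from such times tending to $\sigma$ gives $k\le u(t',\gamma(t'))+\int_\sigma^{t'}(L+\beta)$. Since $u<k$ almost everywhere on $(\sigma,t')$, this proves \eqref{eq:trunc}.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $(u,\beta,\beta_T)$ be a subsolution and $\eta$ an admissible probability plan with marginals $m$. The gap
\[\cD(t)=\cB_t(\eta)+\cA_t(\beta,\beta_T)-\int u(t,\gamma(t))\dd\eta\]
is non-negative and non-increasing outside a null set of times. If $\cD=0$ almost everywhere, then $(u,m)$ is a weak solution with plan $\eta$. Conversely, a weak solution has zero gap with $\beta=f(m)$ and $\beta_T=g(m_T)$.
\end{corollary}

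\begin{proof}
Integrating \eqref{eq:path} and using Fenchel's inequality gives the monotonicity. With $t'=T$ it gives
\[
\cD(t)\ge\int\!\!\int_t^T\Delta\dd\sigma\dd\eta+\int_{Z_t}\big(\cF(m)+\cF^*(\beta)-\beta m\big)+\int_Z\big(\cG(m_T)+\cG^*(\beta_T)-\beta_Tm_T\big).
\]
Suppose that $\cD=0$. Then $\Delta=0$, which gives (iii) and $|D_vu|^r\le C(1+|\dot v|^{r'})$ along trajectories, and hence (i). Also $\beta\le f(m)$, with equality where $m>0$, and similarly at time $T$. This gives (ii) and (iv). The converse is (iv) combined with Fenchel's equality.
\end{proof}

\subsection{Averaging over small loops}
Let $\xi_1,\xi_2$ be independent random vectors with a smooth density supported in the unit ball of $\R^d$. Fix $\chi\in C_c^\infty((1,4))$ with $\chi=1$ on $[2,3]$. Given $\tau\ge0$ and $h,\varrho>0$ with $\tau+5h<T$, let $I_j=(\tau+jh,\tau+(j+1)h)$ and
\begin{equation}\label{eq:loop}
b=(\xi,\dot\xi),\qquad\xi(t)=\varrho h^{1+1/r}\chi(\sigma)(\xi_1+\sigma\xi_2),\qquad\sigma=\frac{t-\tau}h.
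\end{equation}
Then $b=0$ on $I_0\cup I_4$ and $\int|\ddot\xi|^{r'}\le C\varrho^{r'}$. For $t\in I_2$, the law of $b(t)$ has a smooth, compactly supported density. We put
\[\Phi w(\gamma)=\fint_{I_2}\E\,w(t,\gamma(t)+b(t))\dd t.\]

\begin{lemma}\label{lem:loop}
Let $(u,\beta,\beta_T)$ be a subsolution and $\pi$ an admissible plan of mass at most one, with marginals $\mu$. Let $(w,\tilde\beta)$ be either $(u,\beta_+)$ or $\big((u\wedge k)\vee(-k),\,\beta_+\one_{\{u<k\}}\big)$ with $k>0$. There is a function $R\ge0$ such that, for $\pi$-almost every $\gamma$ and almost every $t\in I_0$, $t'\in I_4$,
\[w(t,\gamma(t))\le\Phi w(\gamma)+R(\gamma),\qquad\Phi w(\gamma)\le w(t',\gamma(t'))+R(\gamma),\]
and
\[
\int R\dd\pi\le C(h+\varrho^{r'})+C\int_\tau^{\tau+5h}\Big(\int|\dot v|^{r'}\dd\pi+\|\mu_t\|_q^q+\|\tilde\beta(t)\|_{q'}^{q'}\Big)\dd t.
\]
\end{lemma}

\begin{proof}
The law of $\gamma+b$ is an admissible plan. Its marginals are convolutions of those of $\pi$, so their $L^q$ norms are no larger. Apply Lemma \ref{lem:path} to it, from $I_0$ to $I_2$ and from $I_2$ to $I_4$, and average over $b$ and the time in $I_2$. This gives the two inequalities with $R=\E\int_\tau^{\tau+5h}(L_++\tilde\beta)$, evaluated along $\gamma+b$. The estimate follows from \eqref{eq:L} and Young's inequality.
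\end{proof}

\section{A priori estimates on weak solutions}\label{sec:apriori}

In this section $(u,m)$ is any weak solution, with plan $\eta$. We abbreviate $e=e_\eta$, $E=E_\eta$, $f=f(m)$ and $g=g(m_T)$. A \emph{subpopulation} is a plan $\eta'\le\eta$.

\subsection{A capacitary inequality}
Define
\[
J(t,\gamma)=\int_t^T(L+f)+g(\gamma(T)),\qquad
N(\gamma)=1+\int_0^T\frac{C_F}m\dd t+\frac{C_G}{m_T}(\gamma(T)).
\]
By \eqref{eq:path}, $u(t,\gamma(t))\le J(t,\gamma)$. By (iv), the two sides have the same mean. Together with \eqref{eq:L} and \eqref{eq:f}, this gives
\begin{equation}\label{eq:J}
u(t,\gamma(t))=J(t,\gamma)\ \text{ a.e.},\qquad C^{-1}e-CN\le J\le C(e+N),\qquad\int N\dd\eta\le C.
\end{equation}
For $k\ge1$ we claim that
\begin{equation}\label{eq:level}
\int_{Z_0}f_+^{q'}\one_{\{u<k\}}+\int_Z(g_+\wedge k)^{s'}\le Ck.
\end{equation}
Indeed, $u(t,\gamma(t))<k$ implies $e(t,\gamma)\le C(k+N)$. Since $e\geq0$ and $-\partial_te\ge m^\theta$, we have $\int_0^Tm^\theta\one_{\{u<k\}}\dd t\le C(k+N)$ along $\gamma$. Integrating in $\eta$ and using \eqref{eq:f} bounds the first term. For the second, use \eqref{eq:f} and $(m_T^{s-1}\wedge k)^{s'}\le km_T$.

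\begin{lemma}\label{lem:cap}
Let $\eta'$ be a subpopulation and $\tau\in(0,T)$. Let $\pi$ be an admissible plan obtained from $\eta'$ by changing the trajectories, possibly at random, on $(\tau,T]$ only. Then, with $\delta=1/\max\{q,s\}$,
\[\eta'\{e(\tau)>k\}\le C\Big(\frac{1+E_\pi(\tau)}k\Big)^\delta\qquad\text{for all }k>0.\]
If $\eta'=\eta$, then also $E(\tau)\le C(1+E_\pi(\tau))$.
\end{lemma}

\begin{proof}
Let $\gamma'$ be the modification of $\gamma$, let $\mu$ denote the marginals of $\pi$, and put $P=1+E_\pi(\tau)$. For almost every $t<\tau$ we have $u(t,\gamma'(t))=J(t,\gamma)$. Apply \eqref{eq:trunc} along $\gamma'$ with $t'=T$, and let $t\uparrow\tau$. This gives
\[J(\tau,\gamma)\wedge k\le\int_\tau^T\big(L_++f_+\one_{\{u<k\}}\big)+(g_+\wedge k)(\gamma'(T)),\]
with the integral taken along $\gamma'$. Let $k\ge P$. H\"older's inequality and \eqref{eq:level} yield
\[
k\,\eta'\{J(\tau)>k\}\le CP+Ck^{1/q'}\|\mu\|_{L^q(Z_\tau)}+Ck^{1/s'}\|\mu_T\|_s\le Ck(P/k)^\delta.
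\]
The resulting bound on $\eta'\{J(\tau)>k\}$ is trivial for $k<P$. By \eqref{eq:J}, $e(\tau)>k$ forces $J(\tau)>k/C$ or $N>k/C$. Since $\eta\{N>k/C\}\le C/k$, the first claim follows.

If $\eta'=\eta$, we use \eqref{eq:path} in place of \eqref{eq:trunc}. With \eqref{eq:J} and \eqref{eq:f} we obtain
\[E(\tau)\le CP+C(1+E(\tau))^{1/q'}P^{1/q}+C(1+E(\tau))^{1/s'}P^{1/s}.\]
As $E(\tau)$ is finite, Young's inequality proves the second claim.
\end{proof}

\subsection{Spreading along spirals}
Let $h_0=\min\{1,T/2\}$. Fix a smooth $\chi_0:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals one on $[1,\infty)$. For $\alpha\in[-\frac12,2]$ and $h\le h_0$, put
\[
b=(\xi,\dot\xi),\qquad\xi(\sigma)=\chi_0(\sigma/h)\,\sigma^{1+\alpha}\big(\xi_1\cos\log\sigma+\xi_2\sin\log\sigma\big).
\]
Then $|\xi|\le C\sigma^{1+\alpha}$, $|\dot\xi|\le C\sigma^\alpha$ and $|\ddot\xi|\le C\sigma^{\alpha-1}\one_{\{\sigma\ge h/2\}}$. For $\sigma\ge h$, the Wronskian of the coefficients of $\xi_1$ and $\xi_2$ is $\sigma^{1+2\alpha}$. Hence $b(\sigma)$ has density at most $C\sigma^{-d(1+2\alpha)}$ for $h\le\sigma\le T+1$. This remains true on the torus, since $\xi$ is bounded.

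Given a subpopulation $\eta'$ and $\tau\le T/2$, let $\pi$ be the plan that follows $\gamma$ until time $\tau$ and then continues by
\[\gamma'(\tau+\sigma)=S_\sigma\gamma(\tau)+b(\sigma).\]
Let $\mu^\sigma$ be the law of the right-hand side, and let $\nu_\tau$ be the marginal of $\eta'$ at time $\tau$. For $h\le\sigma\le T+1$ we have
\begin{equation}\label{eq:dens}
\mu^\sigma(z)\le C\sigma^{-d(1+2\alpha)}\,\eta'\big\{\gamma:\ z-S_\sigma\gamma(\tau)\in B_{C\sigma^{1+\alpha}}\times B_{C\sigma^\alpha}\big\}.
\end{equation}
In particular, $\mu^\sigma\le C$ for $\sigma\ge h_0$. For $\sigma\le h$ we use $\|\mu^\sigma\|_q\le\|\nu_\tau\|_q$. Thus
\begin{equation}\label{eq:spiral}
E_\pi(\tau)\le C\Big(1+h\|\nu_\tau\|_q^q+\int_{h/2}^1\sigma^{-r'(1-\alpha)}\dd\sigma+\int_h^1\|\mu^\sigma\|_\infty^\theta\dd\sigma\Big).
\end{equation}

\begin{proposition}\label{prop:univ}
If $\alpha\in[-\frac12,\frac1r)$ and $d_\alpha\le0$, then $E(t)\le C_\alpha t^{-\kappa_\alpha}$ on $(0,T]$. The constant does not depend on $m_0$.
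\end{proposition}

\begin{proof}
Write $\kappa=\kappa_\alpha>0$, so that $r'(1-\alpha)=1+\kappa$. Since $d_\alpha\le0$, \eqref{eq:dens} gives $\|\mu^\sigma\|_\infty^\theta\le C\sigma^{-1-\kappa}$ for $h\le\sigma\le1$. Moreover $\|m_\tau\|_q^q\le-E'(\tau)$. By Lemma \ref{lem:cap} and \eqref{eq:spiral},
\[E(\tau)\le C_1\big(-hE'(\tau)+h^{-\kappa}\big)\qquad\text{for a.e. }\tau\le T/2\text{ and all }h\le h_0.\]
Where $E\ge2C_1h_0^{-\kappa}$, choose $h=(2C_1/E)^{1/\kappa}$. This gives $(E^{-1/\kappa})'\ge1/C_2$, with $C_2$ depending only on $C_1$ and $\kappa$. As $E$ is non-increasing, integration from $0$ proves the claim.
\end{proof}

Such exponents $\alpha$ exist, because $d_{-1/2}<0$.

\subsection{Improvement from one scale to the next}

\begin{lemma}\label{lem:step}
For each $\e\in(0,1]$ there is $\lambda>0$, depending only on $\e,d,r,q$, with the following property. Let $\alpha\in[-\frac12,\frac1r]$, $\kappa=\kappa_\alpha$, $K\ge1$ and $\tau\le h_0/2$. Let $\eta'$ be a subpopulation whose initial law is $(\alpha,\e)$-diffuse with constant $K$. Suppose that, $\eta'$-almost everywhere,
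\begin{equation}\label{eq:stephyp}
e(\tau)\le K\tau^{-\kappa},\qquad\sup_{t\le2\tau}|v(t)-v(0)|\le K\tau^{\alpha_+}.
\end{equation}
Then, for all $k>0$,
\[\eta'\{e(2\tau)>k\}\le C_{K,\e}\Big(\frac{1+\tau^{\lambda-\kappa}}k\Big)^\delta.\]
\end{lemma}

\begin{proof}
Constants may depend on $K$ and $\e$. Set
\[\vartheta=\frac{\theta\e}{5d\theta+r'},\qquad\lambda=\frac\vartheta{2r'},\qquad h=\tau^{1+\lambda}.\]
The marginals of $\eta'$ satisfy $\nu_t\le m_t$. Hence
\[\int_\tau^{2\tau}\|\nu_t\|_q^q\dd t\le\int e(\tau)\dd\eta'\le K\tau^{-\kappa}.\]
Choose $\tau'\in(\tau,2\tau)$ with $\|\nu_{\tau'}\|_q^q\le K\tau^{-1-\kappa}$. Let $\pi$ spread $\eta'$ from time $\tau'$, along spirals with exponent $\alpha+\vartheta$ and parameter $h$.

We estimate $\mu^\sigma$ for $h\le\sigma\le1$. For such $\sigma$ we have $\tau\le\sigma^{1-\lambda}$. Therefore $t:=\tau'+\sigma\le3\sigma^{1-\vartheta}$ and $\omega:=K\tau^{\alpha_+}\le K\sigma^{\alpha-\vartheta}$. By \eqref{eq:stephyp}, $S_\sigma\gamma(\tau')$ differs from $S_t\gamma(0)$ by at most $t\omega$ in position and $\omega$ in velocity. So if $\gamma$ belongs to the set in \eqref{eq:dens}, then
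\[\gamma(0)\in S_{-t}z+B_{C\sigma^{1+\alpha-2\vartheta}}\times B_{C\sigma^{\alpha-\vartheta}}.\]
This set is covered by $C\sigma^{-3d\vartheta}$ boxes $Q^\alpha_\sigma$. It follows that
\[
\|\mu^\sigma\|_\infty^\theta\le C\big(\sigma^{-d(1+2\alpha+2\vartheta)}\,\sigma^{-3d\vartheta}\,\sigma^{d_\alpha+\e}\big)^\theta=C\sigma^{-1-\kappa+r'\vartheta}.
\]
The acceleration term in \eqref{eq:spiral} has the same exponent. Since $r'>1$,
\[
E_\pi(\tau')\le C\Big(1+h\tau^{-1-\kappa}+\int_{h/2}^1\sigma^{-1-\kappa+r'\vartheta}\dd\sigma\Big)\le C\big(1+\tau^{\lambda-\kappa}+h^{\vartheta-\kappa}\big).
\]
As $\lambda(1+\kappa)\le\vartheta$, we have $h^{\vartheta-\kappa}\le\tau^{\lambda-\kappa}$. We conclude by Lemma \ref{lem:cap} and $e(2\tau)\le e(\tau')$.
\end{proof}

Let $\tau_j=2^{-j}$. H\"older's inequality on dyadic intervals shows that, for $\alpha>0$,
\begin{equation}\label{eq:dev}
\int_{\tau_i}^{2\tau_i}|\dot v|^{r'}\le K\tau_i^{-\kappa_\alpha}\ \text{ for all }i\ge j
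\quad\Longrightarrow\quad
\int_0^{2\tau_j}|\dot v|\le C_\alpha K^{1/r'}\tau_j^\alpha.
\end{equation}
We say that a subpopulation $\eta'$ \emph{attains} $\alpha\in[-\frac12,\frac1r]$ if $\sup_tt^{\kappa_\alpha}e(t,\gamma)<\infty$ for $\eta'$-almost every $\gamma$. It then attains all smaller exponents. Attaining $1/r$ means that $e(0)<\infty$ almost everywhere.

\begin{corollary}\label{cor:boot}
Every subpopulation attains $-\frac12$. Suppose that $\eta'$ attains $\alpha$ and is a countable sum of plans with $(\alpha,\e)$-diffuse initial laws, for a fixed $\e\in(0,1]$. Then $\eta'$ attains $\min\{\alpha+\frac{\lambda}{2r'},\frac1r\}$, where $\lambda=\lambda(\e)$ is given by Lemma \ref{lem:step}.
\end{corollary}

\begin{proof}
Proposition \ref{prop:univ}, with an exponent slightly above $-\frac12$, gives $\sum_j\tau_j^{\kappa_{-1/2}}E(\tau_j)<\infty$. This proves the first claim.

For the second, we split $\eta'$ into countably many parts, on each of which the hypotheses of Lemma \ref{lem:step} hold with one $K$ for all $\tau=\tau_j\le h_0/2$. The bound on the velocity follows from \eqref{eq:dev} if $\alpha>0$, and from the continuity of $v$ if $\alpha\le0$.

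If $\kappa_\alpha\ge\lambda$, take $k=\tau_j^{\lambda/2-\kappa_\alpha}$. The exceptional sets have measure $O(\tau_j^{\delta\lambda/2})$, and the Borel--Cantelli lemma shows that $\alpha+\lambda/(2r')$ is attained. If $\kappa_\alpha<\lambda$, the set $\{e(2\tau_j)>k\}$ has measure $O(k^{-\delta})$ uniformly in $j$. Hence $e(0)<\infty$ almost everywhere.
\end{proof}

\section{Compactness}\label{sec:comp}

\begin{proposition}\label{prop:comp}
Let $\eta_n$ be probability plans that converge narrowly on $C([0,T];Z)$ to a plan $\eta$ with marginals $m$. Let $(u_n,\beta_n,\beta_{T,n})$ be subsolutions. Suppose that the corresponding gaps satisfy $\cD_n\le1/n$ almost everywhere, and that
\[\sup_n\big(E_{\eta_n}(\tau)+\cA_\tau(\beta_n,\beta_{T,n})\big)<\infty\qquad\text{for every }\tau>0.\]
Then there is $u$ such that $(u,m)$ is a weak solution with plan $\eta$.
\end{proposition}

\begin{proof}
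Let $m_n$ denote the marginals of $\eta_n$. We pass to subsequences without comment. In Step 1, constants may depend on $\tau$ and on compact sets, but not on $n$.

\smallskip
{\bf Step 1: Bounds on $u_n$.} Apply \eqref{eq:path} to the free flow of Lebesgue measure on balls. For almost every $(t,z)$,
\[u_n(t,z)\le C+\int_t^T(\beta_n)_+(\sigma,S_{\sigma-t}z)\dd\sigma+(\beta_{T,n})_+(S_{T-t}z).\]
Therefore
\begin{equation}\label{eq:upper}
(u_n)_+\text{ is bounded in }(L^\infty+L^{q'}+L^{s'})(Z_\tau).
\end{equation}

For a lower bound, fix $\tau<T/3$ and let $U_n(\gamma)=\fint_\tau^{2\tau}u_n(t,\gamma(t))\dd t$. The mean of $U_n$ under $\eta_n$ is bounded below, because $\cD_n\le1$. The mean of its positive part is bounded, by \eqref{eq:path}. By tightness, there are sets $A_n$ with $\eta_n(A_n)\ge\frac12$ on which $U_n\ge-C$ and $\sup_t|\gamma(t)|\le C$.

Let $\zeta:[0,T]\to[0,1]$ be smooth, with $\zeta=0$ on $[0,2\tau]$ and $\zeta=1$ on $[3\tau,T]$. For $\gamma\in A_n$ and $y=(y_1,y_2)$ in a fixed ball of $\R^{2d}$, let $\gamma^y$ be the trajectory with position
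\[(1-\zeta(t))x(t)+\zeta(t)(y_1+ty_2).\]
On the torus we lift $x$ to $\R^d$, with $x(0)\in[0,1)^d$, and project back. This increases $L^q$ norms by at most a bounded factor. The acceleration of $\gamma^y$ is at most $|\dot v|+C$.

The point $\gamma^y(t)$ is an affine function of $\gamma(t)$ with Jacobian $(1-\zeta)^{2d}$, and of $y$ with Jacobian $\zeta^{2d}$. One of these Jacobians is at least $4^{-d}$. So if $\gamma$ has law $\eta_n|_{A_n}$ and $y$ has an independent probability density $\psi$, then the density of $\gamma^y(t)$ has $L^q$ norm at most $C(\|m_n(t)\|_q+\|\psi\|_q)$. By duality in $\psi$, the function
\[\Theta_n(y)=\int_{A_n}\int_\tau^T(\beta_n)_+(t,\gamma^y(t))\dd t\dd\eta_n\]
is bounded in $L^{q'}$ of the ball. Now take $\psi$ uniform, apply \eqref{eq:path} along $\gamma^y$, and integrate over $\gamma\in A_n$. We find that
\[u_n(t,S_ty)\ge-C-2\Theta_n(y)\qquad\text{for almost every $y$ and $t>3\tau$.}\]
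Hence $u_n$ is bounded in $L^{\min\{q',s'\}}_\loc((0,T]\times Z)$. By \eqref{eq:HJ} and (H1), $D_vu_n$ is bounded in $L^r_\loc((0,T]\times Z)$. Let $u$ and $D_vu$ be the weak limits.

\smallskip
{\bf Step 2: The limit subsolution.} For $k\in\mathbb N$, let $\beta^k$ and $\beta_T^k$ be the weak limits of $\beta_n\vee(-k)$ and $\beta_{T,n}\vee(-k)$ in $L^{q'}_\loc$ and $L^{s'}_\loc$. They decrease, as $k\to\infty$, to functions $\beta$ and $\beta_T$. Since $H$ is convex, $(u,\beta^k,\beta_T^k)$ satisfies \eqref{eq:HJ}. By monotone convergence, $\beta$ and $\beta_T$ are locally integrable and $(u,\beta,\beta_T)$ satisfies \eqref{eq:HJ}.

We have $\cF^*(\beta_n\vee(-k))\le\cF^*(\beta_n)+\cF^*(-k)$, and $\int_{Z_0}\cF^*(-k)\to0$ by dominated convergence. The same holds for $\cG^*$. Thus $\cA_t(\beta,\beta_T)\le\liminf_n\cA_t(\beta_n,\beta_{T,n})$ for all $t>0$.

The Lagrangian is continuous, and it is convex and superlinear in $a$. By the Tonelli--Ioffe theorem \cite{Iof}, $\gamma\mapsto\int_t^TL$ is lower semicontinuous for uniform convergence. Moreover $m_n\rightharpoonup m$ in $L^q(Z_t)$ and $m_n(T)\rightharpoonup m_T$ in $L^s$. So $\cB_t(\eta)\le\liminf_n\cB_t(\eta_n)$, and $\eta$ is admissible. Write $\cC=\cB+\cA$ for the limit and $\cC_n$ for the sequence. Then $\cC(t)\le\liminf_n\cC_n(t)$. Since the integrands are bounded below, $\cC$ and $\cC_n$ satisfy
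\begin{equation}\label{eq:Cmono}
\cC(t')\le\cC(t)+C(t'-t)\qquad\text{for }t<t'.
\end{equation}

\smallskip
{\bf Step 3: The gap vanishes.} The measures
\[\Big(\int|\dot v|^{r'}\dd\eta_n+\|m_n(t)\|_q^q+\|(\beta_n)_+(t)\|_{q'}^{q'}\Big)\dd t\]
converge weakly-$*$ to a Radon measure $\varsigma$ on $(0,T]$. Let $\tau\in(0,T)$ be a point that is not an atom of $\varsigma$. Apply Lemma \ref{lem:loop} at $\tau$ with $\varrho=h$. By $\cD_n\le1/n$ and \eqref{eq:Cmono},
\begin{equation}\label{eq:gap1}
\cC(\tau+h)\le\limsup_n\int\Phi u_n\dd\eta_n+C\big(h+\varsigma([\tau,\tau+5h])\big).
\end{equation}

We have $\int\Phi u_n\dd\eta_n=h^{-1}\int_{I_2\times Z}u_n\nu_n$, where $\nu_n(t)$ is the convolution of $m_n(t)$ with the density of $b(t)$. The functions $\nu_n$ are uniformly bounded and converge pointwise to the corresponding convolution $\nu$ of $m$. By Scheff\'e's lemma they converge in $L^1\cap L^p$ for every finite $p$. Hence $\int u_n\nu_n$ converges on compact sets. By \eqref{eq:upper}, the contribution of the complement of a large compact set is bounded above by a uniformly small quantity. Therefore
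\[\limsup_n\int\Phi u_n\dd\eta_n\le\int\Phi u\dd\eta.\]
Lemma \ref{lem:loop}, applied now to $u$ and $\eta$, gives
\[\int\Phi u\dd\eta\le\fint_{I_4}\int u(t,\gamma(t))\dd\eta\dd t+o(1)\qquad\text{as }h\to0.\]
With \eqref{eq:gap1} and \eqref{eq:Cmono}, this shows that $\fint_{I_4}\cD\to0$. Since $\cD$ is non-negative and non-increasing, it vanishes almost everywhere on $(\tau,T)$. As $\tau$ can be taken arbitrarily small, Corollary \ref{cor:gap} completes the proof.
\end{proof}

\begin{corollary}\label{cor:bdd}
If $m_0$ is a bounded density, there is a weak solution with $E(0)<\infty$.
\end{corollary}

\begin{proof}
Take $\eta_n=\eta$ and $u_n$ from Lemma \ref{lem:dual}. The chain rule and Fenchel's inequality on $(0,t)$ give $\cD_n(t)\le\cD_n(0)\le1/n$. Now apply Proposition \ref{prop:comp}.
\end{proof}

\section{Existence and non-existence of a solution to the MFG system}\label{sec:ex}

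\begin{proposition}\label{prop:ex}
If $m_0$ is $0$-diffuse, then \eqref{eq:main} has a weak solution.
\end{proposition}

\begin{proof}
Let $m_0^n$ be mollifications of $m_0$. Let $(u_n,m_n)$ be the solutions given by Corollary \ref{cor:bdd}, with plans $\eta_n$ and costs $e_n$. By Proposition \ref{prop:univ} and \eqref{eq:f}, the bounds required in Proposition \ref{prop:comp} hold, and the gaps are zero. It remains to show that $(\eta_n)$ is tight and that its limit points are concentrated on trajectories.

Fix $\iota>0$. There is a measure $\nu\le m_0$, of mass at least $1-\iota$, that is $(0,2\e)$-diffuse for some $\e\in(0,1]$. Choose $\alpha\in(0,1/r)$ with $d_\alpha\le d_0+\e$, and put $\kappa=\kappa_\alpha>0$. Since $Q_t^\alpha\subset Q_t^0$, the measure $\nu$ is $(\alpha,\e)$-diffuse. So are its mollifications $\nu^n$, with the same constant. Let
\[\eta_n'=\frac{\mathrm d\nu^n}{\mathrm dm_0^n}(\gamma(0))\,\eta_n,\qquad G_j=\big\{\gamma:\ e_n(\tau_i,\gamma)\le\tau_i^{-\kappa}\text{ for all }i\ge j\big\}.\]
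The sets $G_j$ increase to a set of full measure, because $e_n(0)<\infty$ almost everywhere. By \eqref{eq:dev}, the subpopulation $\eta_n'|_{G_j}$ satisfies \eqref{eq:stephyp} at $\tau=\tau_j$, with $K$ independent of $j$ and $n$. Lemma \ref{lem:step} with $k=\tau_{j-1}^{-\kappa}$ gives
\[\eta_n'(G_j\setminus G_{j-1})\le C'\tau_j^{\delta\min\{\kappa,\lambda\}},\]
where $C'$ is independent of $j$ and $n$. Summing over $j>j_0$, we find $j_0$ such that $\eta_n(G_{j_0})\ge1-2\iota$ for all $n$.

Choose a compact set $Z'\subset Z$ with $m_0^n(Z')\ge1-\iota$ for all $n$. Consider the trajectories that start in $Z'$ and satisfy $\int_{\tau_i}^T|\dot v|^{r'}\le\tau_i^{-\kappa}$ for all $i\ge j_0$. By \eqref{eq:dev} they are equicontinuous, and their uniform limits are again trajectories with the same bounds. They form a compact set whose $\eta_n$-measure is at least $1-3\iota$ for every $n$. As $\iota$ is arbitrary, the proof is complete.
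\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(a)]
We check that $m_0$ is $0$-diffuse. This is clear if $d_0<0$. Otherwise, we use that the set of $x$ with
\[\liminf_{t\to0}\frac{\log\rho_0(B_t(x))}{\log t}\le d_0\]
has Hausdorff dimension at most $d_0$ \cite[Proposition 2.3]{Fal}. By hypothesis it is $\rho_0$-null. Every other point lies in one of the sets
\[X_j=\{x:\rho_0(B_t(x))\le jt^{d_0+1/j}\text{ for all }t\le2\}.\]
The restriction of $m_0$ to $X_j\times\R^d$ is $(0,1/j)$-diffuse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(b)]
Let $\eta$ be the plan of a weak solution.

\smallskip
{\bf Step 1: A bound on the cost gives a bound on $\rho_0$.} Suppose that $\eta$ attains some $\alpha<0$. The sets
\[A_R=\Big\{\sup_t|v(t)|\le R,\ \ \sup_tt^{\kappa_\alpha}e(t)\le R\Big\}\]
increase to a set of full measure. Let $\rho^R$ be the law of $x(0)$ under $\eta|_{A_R}$.

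Fix $x$ and $t\le h_0$. Let $\eta'$ be the part of $\eta|_{A_R}$ that starts at a position in $B_t(x)$, and let $M=\rho^R(B_t(x))$ be its mass. At times $\sigma\in(t,2t)$, its marginals $\nu_\sigma$ are supported in $B_{(1+2R)t}(x)\times B_R$. By H\"older's inequality,
\[C_R^{-1}M^qt^{1-d\theta}\le\int_t^{2t}\|\nu_\sigma\|_q^q\dd\sigma\le\int e(t)\dd\eta'\le MRt^{-\kappa_\alpha}.\]
Hence
\begin{equation}\label{eq:frost}
\rho^R(B_t(x))\le C_R\,t^{d-r'(1-\alpha)/\theta}\qquad\text{for all $x$ and }t\le1.
\end{equation}

\smallskip
{\bf Step 2: Every $\alpha<0$ is attained.} Cover $B_{t^{1+\alpha}}(x)$ by $Ct^{d\alpha}$ balls of radius $t$. Then \eqref{eq:frost} shows that the initial law of $\eta|_{A_R}$ is $(\alpha,-d\alpha)$-diffuse. Suppose that the supremum $\alpha^*$ of the attained exponents were negative. Corollary \ref{cor:boot}, with $\e=\min\{1,-d\alpha^*\}$, would then improve every attained exponent by a fixed amount. This is a contradiction.

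Thus \eqref{eq:frost} holds for every $\alpha\in[-\frac12,0)$. By the definition of Hausdorff measure, $\rho^R$ vanishes on sets of dimension less than $d-r'(1-\alpha)/\theta$. Let $R\to\infty$ and then $\alpha\uparrow0$. This proves the first assertion, and it excludes atoms when $d_0>0$.

\smallskip
{\bf Step 3: Atoms when $d_0=0$.} In this case $d\theta=r'$, and Proposition \ref{prop:univ} gives $E(t)\le Ct^{1-r'}$. Suppose that $\rho_0$ has an atom at $x_0$. Choose $R$ such that
\[2M:=\eta\{x(0)=x_0,\ \sup_t|v(t)|\le R\}>0.\]
Fix $\iota>0$. If $t$ is small, a mass at least $M$ of these trajectories satisfies $|v(\sigma)-v(0)|\le\iota$ on $[0,2t]$. At time $\sigma\in(t,2t)$ they lie in the set
\[\{(x,v):|v|\le R,\ |x-x_0-\sigma v|\le4\iota t\},\]
whose volume is at most $C_R(\iota t)^d$. Therefore $E(t)\ge C_R^{-1}M^q\iota^{-r'}t^{1-r'}$. For small $\iota$ this is a contradiction.
\end{proof}

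\section{Uniqueness}\label{sec:un}

\begin{proof}[Proof of Theorem \ref{thm:un}]
Existence follows from \eqref{eq:nested} and Proposition \ref{prop:ex}. Case (b) is the condition $d_{1/r}<0$. Let $(u_i,m_i)$, $i=1,2$, be weak solutions, with associated $\eta_i,e_i,J_i,N_i,f_i,g_i$.

\smallskip
{\bf Step 1: Almost every agent has finite cost.} The decomposition of $m_0$ splits $\eta_i$ into countably many subpopulations, each with a $(1/r,\e)$-diffuse initial law for some $\e$. By \eqref{eq:nested} and finitely many applications of Corollary \ref{cor:boot}, each of them attains $1/r$. So $e_i(0)<\infty$ almost everywhere, and $J_i(t,\gamma)$ has a finite limit $J_i(0,\gamma)$ as $t\to0$.

\smallskip
{\bf Step 2: A truncated monotonicity inequality.} Let $W=u_1-u_2$, with $W(T)=g_1-g_2$. Let $\varphi=\arctan$ and
\[I(t)=\int_Z\varphi(W(t))\big(m_1(t)-m_2(t)\big).\]
Along $\eta_1$-almost every trajectory, \eqref{eq:J} for $u_1$ and \eqref{eq:path} for $u_2$ give
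\[W(t,\gamma(t))\ge W(t',\gamma(t'))+\int_t^{t'}(f_1-f_2)\]
for good times $t<t'\le T$. Thus $W(\cdot,\gamma)$ agrees almost everywhere with a function of locally bounded variation. Its derivative has a non-positive singular part, and an absolutely continuous part that is at most $f_2-f_1$. The chain rule yields
\[\varphi(W(t,\gamma(t)))\ge\varphi(g_1-g_2)(\gamma(T))+\int_t^T\varphi'(W)(f_1-f_2).\]
We may integrate this in $\eta_1$, because $(f_1-f_2)_-\le|f_1|+(f_2)_+$ is integrable against $m_1$ on $Z_t$. Add the same inequality with the indices exchanged. The terminal terms have a non-negative sum, since $g$ is increasing. Hence, for almost every $t$,
\begin{equation}\label{eq:LL}
I(t)\ge\int_{Z_t}\varphi'(W)(f_1-f_2)(m_1-m_2)\ge0.
\end{equation}

\smallskip
{\bf Step 3: Comparison at the initial time.} Let $\Pi$ be a coupling of $\gamma\sim\eta_1$ and $\bar\gamma\sim\eta_2$ with $\gamma(0)=\bar\gamma(0)$. Let $t$ be independent and uniform in $I_4=(4h,5h)$. We claim that, as $h\to0$,
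\begin{equation}\label{eq:init}
\big(J_1(0,\gamma)-u_1(t,\bar\gamma(t))\big)_+\to0\qquad\text{in probability.}
\end{equation}
By Step 1, it suffices to prove this on the events
\[A=\{e_1(0,\gamma)+N_1(\gamma)+e_2(0,\bar\gamma)\le K\}.\]
Choose $k\ge1$ such that $|J_1(\cdot,\gamma)|\le k-1$ on $A$, and let $w=(u_1\wedge k)\vee(-k)$. The two marginal plans of $\Pi|_A$ have finite energy on all of $(0,T)$. By \eqref{eq:level}, $(f_1)_+\one_{\{u_1<k\}}\in L^{q'}(Z_0)$. Apply Lemma \ref{lem:loop} to both plans, with $\tau=0$ and fixed $\varrho$. We obtain
\[\fint_{I_0}J_1(\sigma,\gamma)\dd\sigma\le\Phi w(\gamma)+R,\qquad\Phi w(\bar\gamma)\le w(t,\bar\gamma(t))+\bar R,\]
where $\int_A(R+\bar R)\dd\Pi\le C\varrho^{r'}+o(1)$.

Both accelerations lie in $L^{r'}(0,T)$, and the starting points coincide. By H\"older's inequality, on $I_2$ the positions differ by $o(h^{1+1/r})$ and the velocities by $o(h^{1/r})$. In view of \eqref{eq:loop}, the laws of $\gamma(\sigma)+b(\sigma)$ and $\bar\gamma(\sigma)+b(\sigma)$ are then at total variation distance $o(1)$, uniformly in $\sigma\in I_2$. Since $w$ is bounded, $\Phi w(\gamma)-\Phi w(\bar\gamma)\to0$ boundedly on $A$. Therefore
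\[\limsup_{h\to0}\int_A\fint_{I_4}\big(J_1(0,\gamma)-w(t,\bar\gamma(t))\big)_+\dd t\dd\Pi\le C\varrho^{r'}.\]
Let $\varrho\to0$. Since $u_1\ge w$ wherever $w>-k$, this proves \eqref{eq:init}.

\smallskip
{\bf Step 4: Conclusion.} Use \eqref{eq:init}, its counterpart with the indices exchanged, and \eqref{eq:J}. Up to errors that tend to zero in probability,
\[W(t,\gamma(t))\le J_1(0,\gamma)-J_2(0,\bar\gamma)\le W(t,\bar\gamma(t)).\]
As $\varphi$ is bounded, increasing and Lipschitz, $\limsup_{h\to0}\fint_{I_4}I\le0$. By \eqref{eq:LL} and the strict monotonicity of $f$, we have $m_1=m_2$ almost everywhere. By narrow continuity they agree at every time.

Hence $f_1=f_2$ and $g_1=g_2$. Along $\eta_2$, \eqref{eq:path} and \eqref{eq:J} now give $u_1\le J_2=u_2$. By symmetry, $u_1=u_2$ almost everywhere on $\{m_1>0\}$.
\end{proof}

\section{Self-similar solutions and non-uniqueness}\label{sec:example}

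\begin{proof}[Proof of Theorem \ref{thm:nonun}]
{\bf Step 1: An explicit solution.} Put
\[\alpha=\frac{2-d\theta}{2+2d\theta}\in\Big(0,\frac12\Big],\qquad\kappa=1-2\alpha,\qquad n=1+2\alpha,\qquad\ell=\alpha(1+\alpha).\]
Then $n+\kappa=2$, $dn\theta=1+\kappa$ and $\ell<1<n$. The polynomial
\[P(b)=3b^2-(2n+4\ell+\kappa^2)b+n^2\ell\]
satisfies $P(0)>0$ and $P(\ell)=-\ell(\ell+2\kappa)<0$. Let $b\in(0,\ell)$ be a root. Define
\begin{gather*}
X=t^{-1-\alpha}x,\qquad Y=t^{-\alpha}v-(1+\alpha)X,\\
Q=\tfrac n2|Y|^2+bX\cdot Y+\tfrac12(\kappa b+n\ell)|X|^2,\qquad B=\beta_0-(n-b)\big(|Y|^2+(\ell-b)|X|^2\big),\\
u=\beta_0\int_t^1\sigma^{-1-\kappa}\dd\sigma-t^{-\kappa}Q,\qquad m=t^{-dn}B_+^{1/\theta}.
\end{gather*}
We choose $\beta_0>0$ so that $m_t$ has mass one. Note that $Q\ge0$, since $b^2<n^2\ell$.

Let $p_0=D_vu=-t^{\alpha-1}(nY+bX)$. The equations $\dot x=v$, $\dot v=-p_0$ become
\begin{equation}\label{eq:osc}
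t\dot X=Y,\qquad t\dot Y=-(\ell-b)X.
\end{equation}
This flow preserves Lebesgue measure in $(X,Y)$. It also preserves $B$ and $\omega=X_1Y_2-X_2Y_1$. Its trajectories have $\dot v=O(t^{\alpha-1})$, so they are absolutely continuous on $[0,1]$ and start at the origin. Differentiating $u$ along them gives
\begin{equation}\label{eq:baren}
-\partial_tu-v\cdot D_xu+\tfrac12|p_0|^2=t^{-1-\kappa}\Big(\beta_0-\kappa Q+t\dot Q-\tfrac12|nY+bX|^2\Big)=t^{-1-\kappa}B.
\end{equation}
In the last equality, the coefficients of $|Y|^2$ agree because $n+\kappa=2$. Those of $X\cdot Y$ vanish. Those of $|X|^2$ agree because $P(b)=0$.

\smallskip
{\bf Step 2: The data.} Let $k$ be the even $C^1$ function with $k(0)=0$ such that $k''=1$ on $(0,1)\cup(3,4)$, $k''=-1$ on $(1,3)$, and $k''=0$ on $(4,\infty)$. Then $k(y)=y^2/2$ for $|y|\le1$ and $k(y)=0$ for $|y|\ge4$. Moreover $0\le k\le1$ and $|k'|\le1$.

With $R=|p_0(t,z)|/8$ and $R_1=m(t,z)^\theta/8$, set
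\begin{align*}
H(t,z,p)&=\tfrac12|p|^2-R^2k\big(|p-p_0|/R\big),\\
f(t,z,\mu)&=\mu^\theta-(1-\varpi(t))\,R_1\,k'\big((\mu^\theta-m^\theta)/R_1\big).
\end{align*}
Here $\varpi\equiv1$ if $\kappa>0$, and $\varpi(t)=t$ if $\kappa=0$. The correction terms are taken to be zero where $R$ or $R_1$ vanishes.

Since $k''\le1$, the function $H$ is convex in $p$ and $f$ is strictly increasing in $\mu$. The corrections vanish unless $|p|\ge4R$ or $\mu^\theta\ge4R_1$, respectively. Hence
\[\tfrac7{16}|p|^2\le H\le\tfrac12|p|^2,\qquad\tfrac34\mu^\theta\le f\le\tfrac54\mu^\theta.\]
Furthermore,
\begin{equation}\label{eq:flat}
\begin{aligned}
H(p)&=\tfrac12|p_0|^2+p_0\cdot(p-p_0)&&\text{if }|p-p_0|\le R,\\
f(\mu)&=m^\theta+\varpi(t)(\mu^\theta-m^\theta)&&\text{if }|\mu^\theta-m^\theta|\le R_1.
\end{aligned}
\end{equation}
Finally, let $g(z,\mu)=\mu^\theta-\zeta(z)(Q+B_+)|_{t=1}$, where $\zeta\in C_c(Z;[0,1])$ equals one on the support of $m_1$. These data satisfy Assumption \ref{ass}.

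\smallskip
{\bf Step 3: A family of solutions.} Let $\phi(X,Y)\not\equiv0$ be a smooth function of $(B,\omega)$ that is odd in $\omega$ and supported in a compact subset of $\{B>0,\ \omega\ne0\}$. The reflection $(X_1,Y_1)\mapsto(-X_1,-Y_1)$ shows that $\int\phi=0$. For small $|\e|$, put
\begin{gather*}
m^\e=t^{-dn}\big(B_+^{1/\theta}+\e\phi\big),\qquad B_\e=\big(B_+^{1/\theta}+\e\phi\big)^\theta-B_+,\\
u^\e=u+\psi(t)B_\e,\qquad\psi(t)=1+\int_t^1\varpi(\sigma)\sigma^{-1-\kappa}\dd\sigma.
\end{gather*}
The probability densities $m^\e$ are transported by \eqref{eq:osc}. The function $B_\e$ is a smooth first integral of size $O(\e)$ in $C^1$, supported in the support of $\phi$.

On that support $X$ and $Y$ are not parallel, so $|p_0|$ is bounded below by a positive multiple of $t^{\alpha-1}=t^{-\kappa-\alpha}$. On the other hand, $\psi=O(t^{-\kappa})$, so $|D_vu^\e-p_0|=O(|\e|t^{-\kappa-\alpha})$. For small $|\e|$, both lines of \eqref{eq:flat} therefore apply to $(D_vu^\e,m^\e)$. In particular, $-D_pH(D_vu^\e)=-p_0$, which gives (iii) of Definition \ref{def:sol} with $m_0=\delta_0$.

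By \eqref{eq:baren}, \eqref{eq:flat} and the invariance of $B_\e$,
\[
-\partial_tu^\e-v\cdot D_xu^\e+H(D_vu^\e)=t^{-1-\kappa}(B+\varpi B_\e)\le f(m^\e),
\]
with equality where $m^\e>0$. Similarly, $u^\e(1)=B_\e-Q\le g(m^\e_1)$, with equality where $m_1^\e>0$. This gives (ii). Integration along trajectories gives (iv), and (i) is clear. So each $(u^\e,m^\e)$ is a weak solution for the same data, and the densities $m^\e$ are distinct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMT} Y.~Achdou, P.~Mannucci, C.~Marchi and N.~Tchou. Deterministic mean field games with control on the acceleration. \emph{NoDEA}, 27, Paper No.~33, 2020.

\bibitem{AGM} D.~M. Ambrose, M.~Griffin-Pickering and A.~R. M\'esz\'aros. Kinetic-type mean field games with non-separable local Hamiltonians. arXiv:2403.12829.

\bibitem{AC} L.~Ambrosio and G.~Crippa. Continuity equations and ODE flows with non-smooth velocity. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 144:1191--1244, 2014.

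\bibitem{AF} L.~Ambrosio and A.~Figalli. Geodesics in the space of measure-preserving maps and plans. \emph{Arch. Ration. Mech. Anal.}, 194:421--462, 2009.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BP} P.~Baras and M.~Pierre. Probl\`emes paraboliques semi-lin\'eaires avec donn\'ees mesures. \emph{Applicable Anal.}, 18:111--149, 1984.

\bibitem{B6} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre and J.~L. V\'azquez. An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations. \emph{Ann. Scuola Norm. Sup. Pisa}, 22:241--273, 1995.

\bibitem{BBEZ} A.~Bj\"orn, J.~Bj\"orn, S.~Eriksson-Bique and X.~Zhou. Uniqueness and nonuniqueness of $p$-harmonic Green functions on weighted $\R^n$ and metric spaces. Preprint.

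\bibitem{BGO} L.~Boccardo, T.~Gallou\"et and L.~Orsina. Existence and uniqueness of entropy solutions for nonlinear elliptic equations with measure data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 13:539--551, 1996.

\bibitem{BF} H.~Brezis and A.~Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.}, 62:73--97, 1983.

\bibitem{CanMen} P.~Cannarsa and C.~Mendico. Mild and weak solutions of mean field game problems for linear control systems. \emph{Minimax Theory Appl.}, 5:221--250, 2020.

\bibitem{Car} P.~Cardaliaguet. Weak solutions for first order mean field games with local coupling. In \emph{Analysis and geometry in control theory and its applications}, pages 111--158. Springer, 2015.

\bibitem{CG} P.~Cardaliaguet and P.~J. Graber. Mean field games systems of first order. \emph{ESAIM Control Optim. Calc. Var.}, 21:690--722, 2015.

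\bibitem{CGPT} P.~Cardaliaguet, P.~J. Graber, A.~Porretta and D.~Tonon. Second order mean field games with degenerate diffusion and local coupling. \emph{NoDEA}, 22:1287--1317, 2015.

\bibitem{CMS} P.~Cardaliaguet, A.~R. M\'esz\'aros and F.~Santambrogio. First order mean field games with density constraints: pressure equals price. \emph{SIAM J. Control Optim.}, 54:2672--2709, 2016.

\bibitem{CMP1} P.~Cardaliaguet, S.~Munoz and A.~Porretta. Free boundary regularity and support propagation in mean field games and optimal transport. \emph{J. Math. Pures Appl.}, 190, 2024.

\bibitem{CMP2} P.~Cardaliaguet, S.~Munoz and A.~Porretta. Transporting a Dirac mass in a mean field planning problem. arXiv:2506.16041.

\bibitem{DMNZ} H.~Dietert, C.~Mouhot, L.~Niebel and R.~Zacher. Critical trajectories in kinetic geometry. arXiv:2508.14868.

\bibitem{Fal} K.~Falconer. \emph{Techniques in fractal geometry}. Wiley, 1997.

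\bibitem{GU} D.~Gomes and M.~\"U\c{c}er. Existence and structure for first-order time-dependent mean-field games with local couplings. arXiv:2606.28378.

\bibitem{GPM} M.~Griffin-Pickering and A.~R. M\'esz\'aros. A variational approach to first order kinetic mean field games with local couplings. arXiv:2112.03141.

\bibitem{GPM2} M.~Griffin-Pickering and A.~R. M\'esz\'aros. H\"older continuity for non-coercive Hamilton--Jacobi equations associated to linear control systems. arXiv:2605.05490.

\bibitem{HMC} M.~Huang, R.~P. Malham\'e and P.~E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.}, 6:221--251, 2006.

\bibitem{Iof} A.~D. Ioffe. On lower semicontinuity of integral functionals. I. \emph{SIAM J. Control Optim.}, 15:521--538, 1977.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}, 2:229--260, 2007.

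\bibitem{Mim} N.~Mimikos-Stamatopoulos. Weak and renormalized solutions to a hypoelliptic mean field games system. arXiv:2105.05777.

\bibitem{OPS} C.~Orrieri, A.~Porretta and G.~Savar\'e. A variational approach to the mean field planning problem. \emph{J. Funct. Anal.}, 277:1868--1957, 2019.

\end{thebibliography}

\end{document}
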